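\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}

\title[Images of a very general hypersurface]{Non-birational images of a very general hypersurface are Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

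\begin{document}

\begin{abstract}
Let $X\subset\PP^{n+1}$, $n\ge 3$, be a very general hypersurface. We show that every normal projective variety of positive dimension onto which $X$ maps by a non-birational morphism is a klt Fano variety. Lee, Luo and Zhang proved this for morphisms of large degree, using Hodge theory and the effective birationality theorem of Hacon, M\textsuperscript{c}Kernan and Xu. Our proof uses neither: it is a degree computation for a vector bundle on one curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this note are complex.

A very general hypersurface $X\subset\PP^{n+1}$ is expected to cover very few varieties. For a surface of degree at least $5$, Lee and Pirola \cite{LP}, following Guerra and Pirola \cite{GP}, proved that the target of a dominant rational map of finite degree $>1$ is rational. Morphisms onto smooth varieties were studied by Amerik \cite{Am}. Here the conjecture is that the target is $\PP^n$ once the degree is large; see \cite[Conjecture 1.1]{LLZ} and the discussion there. Allowing singular targets, Lee, Luo and Zhang obtained the following.

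\begin{theorem}[{\cite[Theorem 1.2]{LLZ}}]\label{thm:LLZ}
For $n\ge3$, let $f$ be a non-birational morphism from a very general hypersurface $X\subset\PP^{n+1}$ of degree $d$ onto a normal projective variety $Y$.
\begin{enumerate}
\item The variety $Y$ is klt, and one of $K_Y$ and $-K_Y$ is ample.
\item If $\deg f$ is at least a certain constant $C(n,d)$, then $-K_Y$ is ample.
\end{enumerate}
\end{theorem}

Their proof rules out $K_Y\equiv0$ by combining the index one cover with a vanishing of the geometric genus, which comes from the irreducibility of the monodromy on the vanishing cohomology of $X$. When $K_Y$ is ample, they bound $\deg f$ by the effective birationality theorem of Hacon, M\textsuperscript{c}Kernan and Xu \cite[Theorem 1.3]{HMX}.

We give an elementary argument which excludes both cases at once. Leaving aside the trivial case where $Y$ is a point, it proves Theorem~\ref{thm:LLZ} with $C(n,d)=2$.

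\begin{theorem}\label{thm:main}
For $n\ge3$, let $f$ be a non-birational morphism from a very general hypersurface $X\subset\PP^{n+1}$ onto a normal projective variety $Y$ of positive dimension. Then $Y$ is $\Q$-factorial and klt, and $-K_Y$ is ample.
\end{theorem}

The idea is as follows. Let $F$ be the equation of $X$, of degree $d$, and fix a linear form $\ell$. Consider pairs $(x,x')$ with $f(x)=f(x')$ and $\ell(x')=0$. If a form $G$ of degree $d-1$ vanishes at $x$, then both points stay on the deformed hypersurface $F+\varepsilon\ell G=0$. Their images move apart, and the relative velocity is a tangent vector of $Y$. At a general pair every tangent vector arises in this way, while for $x=x'$ we only get zero. On a general curve of such pairs, these vectors therefore span a proper subsheaf of full rank in the pullback of $T_Y$. Proposition~\ref{prop:key} shows that this subsheaf has non-negative degree, so $K_Y$ is negative on the curve.

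\begin{remark}
The argument draws on the following earlier work.
\begin{enumerate}
\item The standard reductions in Proposition~\ref{prop:basic} are those made in the proof of \cite[Proposition 2.2]{LLZ}. We repeat their short proofs.
\item Deforming the equation and using the bundle of forms that vanish at a point is the variational method of Clemens \cite{Cl}, Ein \cite{Ein} and Voisin \cite{Vo}. For its application to pairs of points, see Chen--Lewis--Sheng \cite{CLS}. Multiplication by general forms is used in this setting by Clemens--Ran \cite{CR}. Replacing families by derivations of $\C$ is a classical device (cf.~\cite{Bu}).
\item Lemma~\ref{lem:green} is the easiest case of Green's hyperplane restriction theorem \cite{Gr}. We prove it by the usual argument with osculating spaces.
\item Components of $X\times_YX$ other than the diagonal also appear in the Hodge-theoretic work of Lazarsfeld--Martin \cite{LM}.
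\end{enumerate}
\end{remark}

In Section~\ref{sec:bounds} we deduce the bound of \cite{LLZ} for morphisms of prime degree onto factorial varieties. We make no claim about surfaces or about rational maps.

\section{Preliminary results}

\begin{setup}\label{setup} {\bf Terminology and Notation.}
Our conventions on singularities are those of \cite{KM}. Let $S=\C[Z_0,\dots,Z_{n+1}]=\bigoplus_a S_a$ be the homogeneous coordinate ring of $\PP^{n+1}$. For $v\in\C^{n+2}$ put $\partial_v=\sum v_i\,\partial/\partial Z_i$.

Write $X=\{F=0\}$ with $F\in S_d$, and let $H$ be the hyperplane class. We use that $X$ is very general in two ways. First, after scaling $F$, its coefficients are algebraically independent over $\Q$; in particular $X$ is smooth. Second, $\Aut(X)$ is trivial when $n,d\ge3$, by Matsumura--Monsky \cite{MM}. For $n\ge3$ the Lefschetz theorems give $\Pic X=\Z H$ and $\pi_1(X)=(1)$.

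We use Bertini's theorem in this form \cite[Theorem 3.3.1]{Laz}: under a finite morphism from an irreducible variety $V$ to $\PP^{n+1}$, the preimage of a general linear subspace of codimension $<\dim V$ is irreducible. Such preimages are given the reduced structure.

Let $M_a$ be the kernel of the evaluation map $S_a\otimes\cO_{\PP^{n+1}}\to\cO_{\PP^{n+1}}(a)$. Its fibre $M_{a,x}$ is the space of forms of degree $a$ vanishing at $x$. For $a\ge2$, the polar map $G\mapsto\partial_xG$ gives an exact sequence
\begin{equation}\label{eq:polar}
0\longrightarrow\Sym^aM_1\longrightarrow M_a\longrightarrow M_{a-1}(1)\longrightarrow0 ,
\end{equation}
as one checks on monomials at $x=[1:0:\dots:0]$. The bundle $M_{a-1}(1)$ is generated by the global sections $x\mapsto(x_iZ_j-x_jZ_i)Q$ with $Q\in S_{a-2}$.
\end{setup}

\begin{proposition}\label{prop:basic}
Let $f:X\to Y$ be as in Theorem~\ref{thm:main}.
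\begin{enumerate}
\item The morphism $f$ is finite, and $Y$ is $\Q$-factorial and klt.
\item If $d\ge3$, then the ramification divisor $R_f$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An ample divisor on $Y$ pulls back to a positive multiple of $H$, so $f$ is finite. A normal variety which is the image of a smooth one under a finite morphism is $\Q$-factorial and klt \cite[Lemma 5.16 and Proposition 5.20]{KM}.

(2) If $R_f=0$, then $f$ is \'etale over an open set $Y^\circ\subset Y$ whose complement has codimension $\ge2$. Since $\pi_1(f^{-1}Y^\circ)=\pi_1(X)=(1)$, the cover $f^{-1}Y^\circ\to Y^\circ$ is Galois. Its group has order $\deg f>1$ and acts faithfully on $X$, which is the normalization of $Y$ in $\C(X)$. This contradicts $\Aut(X)=(1)$.
\end{proof}

The next lemma supplies the deformations. Let $\Theta$ be the $\C$-vector space of $\Q$-linear derivations $\theta$ of the ring $S$ such that $\theta(S_a)\subset S_a$ for all $a\ge0$. By the quotient rule, each $\theta\in\Theta$ acts on the sheaf $\cO_{\PP^{n+1}}$, taking constants to constants.

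\begin{lemma}\label{lem:der}
Let $d\ge2$ and $\ell\in S_1$. There is a $\C$-linear map $S_{d-1}\to\Theta$, $G\mapsto\theta_G$, such that
$$\theta_GF=\ell G\quad\text{for all }G,\qquad\text{and}\qquad\theta_{\partial_vF}=\ell\,\partial_v\quad\text{for all }v\in\C^{n+2}.$$
\end{lemma}

\begin{proof}
Write $F=\sum c_\alpha Z^\alpha$. As we are in characteristic zero, the derivation $\partial/\partial c_\alpha$ of the field generated by the coefficients extends to $\C$. Acting on $S$ coefficientwise, it sends $F$ to $Z^\alpha$. So the linear map $\Theta\to S_d$, $\theta\mapsto\theta F$, is onto.

Since $X$ is not a cone, $v\mapsto\partial_vF$ is injective. Hence the second formula defines $\theta_G$ on a subspace of $S_{d-1}$, and the first formula holds there. On a basis of a complement, choose any $\theta_G$ with $\theta_GF=\ell G$.
\end{proof}

\begin{lemma}[cf.~\cite{Gr}]\label{lem:green}
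Let $U$ and $T$ be finite-dimensional vector spaces and $\lambda:\Sym^aU\to T$ a linear map, where $a\ge1$ and $\dim T\le a$. Then $\lambda(u\cdot\Sym^{a-1}U)=\lambda(\Sym^aU)$ for general $u\in U$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is onto and $T\ne0$. Put $T_j(u)=\lambda(u^{a-j}\Sym^jU)$ for $0\le j\le a$. Over a dense open set $\Omega\subset U$ these spaces form subbundles $T_0\subset\dots\subset T_a$ of the trivial bundle $\Omega\times T$. The powers $u^a$ with $u\in\Omega$ span $\Sym^aU$, so $T_0\neq0$. As $\dim T\le a$, we have $T_j=T_{j+1}$ for some $j\le a-1$.

Differentiation in $u$ takes sections of $T_j$ to sections of $T_{j+1}=T_j$. So the subspace $T_j(u)$ is independent of $u\in\Omega$. It then contains all the $\lambda(u^a)$, and hence equals $T$. Thus $T_{a-1}(u)=T$.
\end{proof}

Although $M_a$ has negative degree, its quotients of small rank do not, provided that they are defined on a variety of dimension at least two.

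\begin{proposition}[Key Proposition]\label{prop:key}
Let $D$ be a projective variety of dimension $s+1\ge2$ with a finite morphism $p:D\to\PP^{n+1}$, and let $D^\circ\subset D$ be open with complement of codimension $\ge2$. Let $a\ge2$, and let
$$\psi:p^*M_a|_{D^\circ}\longrightarrow E$$
be a homomorphism to a vector bundle of rank $\le a$ on $D^\circ$. Let $C$ be the normalization of the curve cut out on $D$ by general $h_1,\dots,h_s\in S_1$. Then the pullback of $\psi$ to $C$ has image $A\subset E|_C$ of degree $\ge0$.
\end{proposition}

\begin{proof}
Note that the curve is irreducible and lies in $D^\circ$. Let $\rho$ be the maximal rank of $\psi$ on the fibres of $p^*\Sym^aM_1$. The tuples $(\gamma,h_1,\dots,h_s)$ with $\gamma\in D^\circ$ and $h_i\in M_{1,p(\gamma)}$ form an irreducible variety which dominates $(S_1)^s$. On this variety the condition
$$\dim\psi_\gamma\big(h_1\cdot\Sym^{a-1}M_{1,p(\gamma)}\big)=\rho$$
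is open, and it holds somewhere by Lemma~\ref{lem:green}. So for general $h_1,\dots,h_s$ it holds at a general point $\gamma$ of $C$. At such a point,
\begin{equation}\label{eq:incl}
\psi_\gamma\big(\Sym^aM_{1,p(\gamma)}\big)=\psi_\gamma\big(h_1\cdot\Sym^{a-1}M_{1,p(\gamma)}\big)\subset\psi_\gamma(h_1S_{a-1}).
\end{equation}

Since $h_1$ vanishes on $p(C)$, the elements of $h_1S_{a-1}$ are global sections of $p^*M_a|_C$. Let $B$ be the saturation in $A$ of the subsheaf generated by their images. Then $B$ is generically generated by global sections, so $\deg B\ge0$.

By \eqref{eq:incl}, the map $p^*\Sym^aM_1|_C\to A/B$ is generically zero. It is therefore zero, because $A/B$ is torsion free. By \eqref{eq:polar}, $A/B$ is a quotient of the globally generated bundle $p^*(M_{a-1}(1))|_C$. Hence $\deg A/B\ge0$ as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
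Write $f^*K_Y\sim kH$. In view of Proposition~\ref{prop:basic}(1), we only have to show that $k<0$. This is clear for $d\le n+1$, since $(d-n-2)H\sim K_X=f^*K_Y+R_f$. So assume $d\ge n+2$. Let $\Delta\subset X\times X$ be the diagonal.

\begin{claim}\label{claim:gamma}
There is an irreducible closed subvariety $\Gamma\subset X\times_YX$ of dimension $n$ with $\dim(\Gamma\cap\Delta)=n-1$.
\end{claim}

By Proposition~\ref{prop:basic}(2), we can choose a component $R$ of $R_f$. Near a general point $z\in R$, the map $f$ is given in analytic coordinates by $(z_1^e,z_2,\dots,z_n)$ with $e\ge2$. So $(z,z)$ lies in the closure of $(X\times_YX)\setminus\Delta$. Let $\Gamma$ be a component of this closure containing $\{(z,z)\,;\,z\in R\}$. As $\Gamma\not\subset\Delta$, we have $\dim\Gamma>n-1$. As $\Gamma$ is finite over $X$, we have $\dim\Gamma\le n$. Claim~\ref{claim:gamma} follows.

\medskip

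Both projections $\Gamma\to X$ are finite and surjective. Let $p$ be the first one, and put $g=f\circ p$. Choose a general $\ell\in S_1$ and set
$$D=\{(x,x')\in\Gamma\,;\,\ell(x')=0\},\qquad D^\circ=D\setminus g^{-1}(\Sing Y).$$
Then:
\begin{enumerate}
\item[(a)] $D$ is irreducible of dimension $n-1\ge2$, and $D\setminus D^\circ$ has codimension $\ge2$ in $D$;
\item[(b)] $\dim(D\cap\Delta)\ge n-2$;
\item[(c)] for general $(x,x')\in D$, we have $\ell(x)\ne0$ and $f$ is \'etale at $x$.
\end{enumerate}
Indeed, (a) follows from Bertini's theorem and the normality of $Y$, and (b) from Claim~\ref{claim:gamma}. For (c), the pairs $((x,x'),\ell)\in\Gamma\times S_1$ with $\ell(x')=0$ form an irreducible variety mapping onto $S_1$. The two conditions define an open subset of it, which is non-empty because $\Gamma\not\subset\Delta$ and $p$ is surjective.

\begin{claim}\label{claim:psi}
On $D^\circ$ there is a homomorphism of vector bundles $\psi:p^*M_{d-1}\to g^*T_Y$ which is zero at every point of $D^\circ\cap\Delta$ and surjective at a general point.
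\end{claim}

Take the derivations $\theta_G$ of Lemma~\ref{lem:der}. Let $\gamma=(x,x')\in D^\circ$, $y=g(\gamma)$ and $G\in M_{d-1,x}$. Given $u\in\cO_{Y,y}$, choose $w\in\cO_{\PP^{n+1},x}$ and $w'\in\cO_{\PP^{n+1},x'}$ whose restrictions to $X$ are the germs of $f^*u$ at $x$ and $x'$. Define
\begin{equation}\label{eq:psi}
\psi_\gamma(G)(u)=(\theta_Gw)(x)-(\theta_Gw')(x').
\end{equation}
Both $F$ and $\theta_GF=\ell G$ vanish at $x$ and at $x'$. By the Leibniz rule, \eqref{eq:psi} is therefore independent of the choice of $w$ and $w'$.

As a function of $u$, the expression \eqref{eq:psi} is additive. It satisfies the Leibniz rule at $y$, because $w(x)=w'(x')=u(y)$. It vanishes on a constant $c$, because both terms then equal $\theta_Gc$. So it is a $\C$-linear derivation $\cO_{Y,y}\to\C$, that is, a tangent vector $\psi_\gamma(G)\in T_yY$.

Now let $u$ run through a system of local coordinates at $y$. The same lifts $w,w'$ serve at all points of $D^\circ$ near $\gamma$, and the right side of \eqref{eq:psi} is regular in $(x,x')$ and linear in $G$. Thus $\psi$ is a homomorphism of vector bundles.

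If $x=x'$, we can take $w=w'$, so $\psi_\gamma=0$.

Finally, let $\gamma$ be as in (c), and take $G=\partial_vF$ with $\partial_vF(x)=0$. Then $\theta_G=\ell\,\partial_v$ is a vector field on $\PP^{n+1}$. It vanishes at $x'$, and its value $\xi$ at $x$ is tangent to $X$. So \eqref{eq:psi} reads $\psi_\gamma(G)=df_x(\xi)$. Since $\ell(x)\ne0$, every $\xi\in T_xX$ arises from some such $v$. Since $f$ is \'etale at $x$, the map $\psi_\gamma$ is onto. This establishes Claim~\ref{claim:psi}.

\medskip

By (a), Proposition~\ref{prop:key} applies to $\psi$, with $s=n-2$ and $a=d-1\ge n$. We get a smooth projective curve $C\to D^\circ$ on which the image $A\subset g^*T_Y|_C$ of $\psi$ has degree $\ge0$.

The curve is cut out on $D$ by $n-2$ general hyperplanes. So it meets the open set where $\psi$ is surjective, and by (b) it also meets $\Delta$, where $\psi$ is zero. Hence $(g^*T_Y|_C)/A$ is a non-zero torsion sheaf, and
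$$-k\,\deg(p^*H|_C)=\deg(g^*T_Y|_C)>\deg A\ge0 .$$
Since $\deg(p^*H|_C)>0$, we conclude that $k<0$.
\end{proof}

\section{Bounds of degrees of morphisms}\label{sec:bounds}

Now that $Y$ is known to be Fano, the computation which gives \cite[Theorem 1.4(2), (3)]{LLZ} takes only a few lines. Fano varieties of dimension $n$ with canonical singularities form a bounded family, by Birkar \cite[Theorem 1.1]{Bir}. Let $V(n)$ be an upper bound for their anticanonical volumes. Birkar's theorem is needed only for the existence of $V(n)$, and played no part in the preceding sections.

\begin{corollary}
In Theorem~\ref{thm:main}, suppose that $Y$ is factorial and that $m=\deg f$ is prime. Then either $m$ divides $d=\deg X$, or
$$m^{n-1}d\le(-K_Y)^n\le V(n).$$
In particular, $m\le d$ whenever $d^n\ge V(n)$.
\end{corollary}

\begin{proof}
Choose a divisor $L$ on $Y$ with $f^*L\sim tH$ and $t\ge1$ minimal. Every divisor on $Y$ is numerically an integral multiple of $L$. From $mL=f_*f^*L\sim t\,f_*H$ we get $t=1$ or $t=m$. Moreover $t^nd=mL^n$, and $L^n$ is an integer because $L$ is Cartier.

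If $t=1$, then $m$ divides $d$. If $t=m$, then $m^{n-1}d=L^n\le(-K_Y)^n$, since $-K_Y$ is numerically a positive multiple of $L$ by Theorem~\ref{thm:main}. Finally, $Y$ is klt with $K_Y$ Cartier, so it has canonical singularities and $(-K_Y)^n\le V(n)$.
\end{proof}

\begin{thebibliography}{HMX}

\bibitem[Am]{Am} E.~Amerik, \emph{On a problem of Noether--Lefschetz type}, Compositio Math. \textbf{112} (1998), 255--271.

\bibitem[Bir]{Bir} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[Bu]{Bu} A.~Buium, \emph{Differential function fields and moduli of algebraic varieties}, Lecture Notes in Math. \textbf{1226}, Springer, 1986.

\bibitem[CLS]{CLS} X.~Chen, J.~D.~Lewis and M.~Sheng, \emph{Rationally inequivalent points on hypersurfaces in $\PP^n$}, arXiv:1707.02036.

\bibitem[Cl]{Cl} H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

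\bibitem[CR]{CR} H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

\bibitem[Ein]{Ein} L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[Gr]{Gr} M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem[GP]{GP} L.~Guerra and G.~P.~Pirola, \emph{On rational maps from a general surface in $\PP^3$ to surfaces of general type}, arXiv:math/0611026.

\bibitem[HMX]{HMX} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

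\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LM]{LM} R.~Lazarsfeld and O.~Martin, \emph{Measures of association between algebraic varieties, II: self-correspondences}, arXiv:2302.14198.

\bibitem[LLZ]{LLZ} Y.~Lee, Y.~Luo and D.-Q.~Zhang, \emph{Morphisms from a very general hypersurface}, arXiv:1908.06894.

\bibitem[LP]{LP} Y.~Lee and G.~P.~Pirola, \emph{On subfields of the function field of a general surface in $\PP^3$}, arXiv:1409.1097.

\bibitem[MM]{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

\bibitem[Vo]{Vo} C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213; correction, ibid. \textbf{49} (1998), 601--611.

\end{thebibliography}

\end{document}
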